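\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The automorphism group of $\overline{M}_{g,n}(\mathbb{P}^r,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $r\geq2$ and $d\geq1$, the reduced Kontsevich space $\overline{M}_{g,n}(\mathbb{P}^r,d)$ has automorphism group $S_n\times\operatorname{PGL}(r+1)$ in every genus, with the possible exception of seven small triples $(g,n,d)$.
\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a moduli space are expected to come from operations on the objects that it parametrizes. For stable curves this is a theorem of Bruno and Mella \cite{BM} in genus zero, and of Massarenti \cite{Ma} in general: if $2g-2+n\geq3$, then $\Aut(\Mb_{g,n})$ is the group $S_n$ permuting the markings. Here we study the same problem for the Kontsevich space $\Mb_{g,n}(\PP^r,d)$ of stable maps, on which $S_n\times\PGL(r+1)$ acts.

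The earlier results that we know of concern special cases in genus zero. Massarenti \cite{Ma2} found the automorphism group of $\Mb_{0,n}(\PP^1,1)$, and the identity component of that of $\Mb_{0,n}(\PP^r,r)$ for $r\geq3$ and $n\geq r+2$. Spaces of conics have been treated by means of complete quadrics and related varieties, see \cite{CCM} and \cite{FMW}. In positive genus there is a new difficulty. The space is usually reducible, its components are not classified, and its singularities can be arbitrarily bad \cite{V}.

We address two questions.
\begin{enumerate}
\item Is every automorphism of $\Mb_{g,n}(\PP^r,d)$ induced by a permutation of the markings and a projectivity?
\item Does the space determine the numbers $g,n,r,d$?
\end{enumerate}
We give the coarse moduli space its reduced structure, keeping all of its components. We show that both answers are positive for all $r\geq2$ and $d\geq1$, provided that $(g,n,d)$ is not one of
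\begin{equation}\label{eq:list}
(0,0,1),\ (0,1,1),\ (0,0,2),\ (1,0,1),\ (1,1,1),\ (1,0,2),\ (2,0,1).
\end{equation}
These are Theorem \ref{thm:main} and Corollary \ref{cor:torelli}.

Our tool is the flow which pushes a stable map away from a hyperplane and towards a point. Its limits were computed by Kim and Pandharipande \cite{KP} and by Oprea \cite{O}, and in genus zero the same degenerate maps are used in \cite{CHS} to describe the ample cone. The general point of every component flows into a single irreducible variety, built from $\Mb_{g,n+d}$. This variety controls both the vector fields and the equivariant automorphisms of the whole space. We do not treat $r=1$, or the nonreduced structure. These cases and the list \eqref{eq:list} are discussed in the last section.

\section{Preliminaries}

We work over $\mathbb{C}$. Fix $r\geq2$, $d\geq1$ and a triple $(g,n,d)$ outside \eqref{eq:list}. Put $N=n+d$ and $G=\PGL(r+1)$. Thus $N\geq3$ if $g=0$, and $2g-2+N\geq3$ if $g\geq1$.

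Let $\cM$ be the stack of $n$-pointed stable maps of genus $g$ and degree $d$ to $\PP^r$. Let $M=\Mb_{g,n}(\PP^r,d)$ be its reduced coarse space. It is projective and connected. For $g=0$ the stack is smooth and irreducible of dimension $(r+1)d+r+n-3$, and the nodes of a stable map can be smoothed independently. These facts hold for $r=1$ too, see \cite{FP} and \cite{KP}.

The group $\Aut(M)$ is a group scheme locally of finite type, whose Lie algebra is the space of vector fields on $M$, that is, of derivations of $\cO_M$ \cite{MO}. We call an automorphism \emph{equivariant} if it commutes with $G$.

Let $x=(C,p_1,\ldots,p_n,f)$ be a stable map. By a \emph{component} we mean a connected component of the normalization of $C$. Its \emph{special points} are those lying over nodes and markings. A \emph{tail} is a component of genus $0$ and degree $1$ or $2$ with one special point. A \emph{bridge} is a component of genus $0$ and degree $1$ with two special points.

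A \emph{cluster} is a connected component of the subset of $C$ formed by the contracted components, the nodes and the markings. Each cluster maps to a point. Let $S(x)\subset\PP^r$ be the finite set of images of the clusters and of the ramification points of $f$ on the noncontracted components. We say that $x$ is \emph{transversal} to a hyperplane $H$ if $f^{-1}(H)$ consists of $d$ reduced points, none of which is a node or a marking.

\begin{Lem}\label{lem:S}
A point $a$ lies in $S(x)$ if and only if $x$ is transversal to no hyperplane through $a$.
\end{Lem}
\begin{proof}
A hyperplane through a point of $S(x)$ is clearly not transversal. If $a\notin S(x)$, a general hyperplane through $a$ misses $S(x)$ and contains none of the tangent lines to the branches of $f$ through $a$. Away from $a$ it is transversal by Bertini's theorem.
\end{proof}

Fix a hyperplane $H$ and a point $o\notin H$. All such pairs are conjugate under $G$. We regard $A=\PP^r\setminus H$ as a vector space with origin $o$. Let $\lambda_t\in G$ be multiplication by $t\in\mathbb{C}^*$. The translations of $A$ also lie in $G$, and they give vector fields $X_u$ on $M$, for $u\in A$.

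A \emph{decorated curve} is a stable curve $C_0$ of genus $g$ with $n$ ordered markings and $d$ unordered markings $q_1,\ldots,q_d$, together with a \emph{value} $v_j\in H$ for each $q_j$. It defines a stable map: contract $C_0$ to $o$, and attach at $q_j$ the line $\ell_j$ joining $o$ and $v_j$. We identify the decorated curve with this map, which has the same automorphisms.

These maps form a closed irreducible subset $Z\subset M$. The natural morphism
\[
\widetilde Z:=(\Mb_{g,N}\times H^d)/S_d\longrightarrow Z
\]
is finite and bijective, so it is the normalization. In particular $\dim Z=3g-3+n+rd$.

Suppose that $x$ is transversal to $H$. Mark the points of $f^{-1}(H)$ and give them their values under $f$. The only unstable components of the resulting pointed curve are the tails of degree one. Delete each of them and move its point to the place where it was attached. We obtain a decorated curve $z_H(x)$.

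\begin{Lem}\label{lem:flow}
The set $U_H$ of maps transversal to $H$ is open and dense in $M$, and $\lim_{t\to0}\lambda_tx=z_H(x)$ for $x\in U_H$. The set $Z$ is a connected component of the fixed locus of $\lambda$, and
\[
U_H=\{x\in M:\ \lim_{t\to0}\lambda_tx\in Z\}.
\]
\end{Lem}
\begin{proof}
Transversality is an open condition. The set $U_H$ is dense because it meets every $G$-orbit and the irreducible components of $M$ are $G$-stable.

We compute the limit as in \cite{KP}. In suitable coordinates $\lambda_t\circ f=[s_0:ts_1:\cdots:ts_r]$, where $s_0$ cuts out $f^{-1}(H)$. The base scheme of this map on $C\times\mathbb{A}^1$ consists of the reduced smooth points $(q,0)$, with $q\in f^{-1}(H)$. Blow them up. In the central fibre $C$ is contracted to $o$, and the exceptional curve over $q$ maps isomorphically onto the line joining $o$ and $f(q)$. The stabilization of this map is $z_H(x)$.

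The points of $Z$ are fixed and lie in $U_H$, and a fixed point of $U_H$ equals its limit. So $Z$ is open in the fixed locus, as well as closed and connected. Finally, $U_H$ is a $\lambda$-stable neighbourhood of $Z$, so it contains every point with limit in $Z$.
\end{proof}

\begin{Cor}\label{cor:equiv}
Let $\sigma$ be an equivariant automorphism of $M$. Then $\sigma(Z)=Z$, and $z_H(\sigma x)=\sigma(z_H(x))$ for $x\in U_H$. For every $x\in M$, the maps $x$ and $\sigma x$ are transversal to the same hyperplanes, and $S(\sigma x)=S(x)$.
\end{Cor}
\begin{proof}
The automorphism $\sigma$ commutes with limits and permutes the connected components of the fixed locus. Since $\sigma(U_H)$ meets $U_H$, we get $\sigma(Z)=Z$, and then $\sigma(U_H)=U_H$. This holds for every $H$, so Lemma \ref{lem:S} applies.
\end{proof}

For $z\in Z$, the first order smoothing of the node $q_j$ gives a linear map
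\[
\kappa_j\colon T_z\cM\longrightarrow T_{q_j}C_0\otimes T_o\ell_j.
\]
The group $\mathbb{C}^*$ acts on the domain of $z$, trivially on $C_0$ and by $\lambda$ on the lines. Hence it acts on $T_z\cM$.

\begin{Lem}\label{lem:weights}
Only the weights $0$ and $1$ occur in $T_z\cM$. A vector of weight $1$ which is killed by all the $\kappa_j$ is induced by a translation of $A$.
\end{Lem}
\begin{proof}
The target of $\kappa_j$ has weight $1$. A first order deformation preserving the $d$ nodes consists of a deformation of the pointed curve $C_0$, of its image point, and of the $d$ lines through that point. So the common kernel of the $\kappa_j$ is
\[
T_{C_0}\overline{\cM}_{g,N}\oplus\bigoplus_jT_{v_j}H\oplus T_oA.
\]
The last summand has weight $1$ and is given by the translations. The others have weight $0$.
\end{proof}

Let $M_H\subset M$ be the set of maps with image in $H$. It is connected, being the image of $\Mb_{g,n}(H,d)$. It consists of the fixed maps whose image misses $o$, so it is another connected component of the fixed locus. The maps missing $o$ form a dense open subset of $M$, and their limits for $t\to\infty$ lie in $M_H$.

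\begin{Lem}\label{lem:sink}
We have $\dim M_H\geq\dim Z$. If equality holds, then $M_H$ is reducible.
\end{Lem}
\begin{proof}
For $g=0$ we have $\dim M_H=\dim Z+r-1$. For $g\geq1$, let $Y\subset M_H$ be the image of the finite gluing morphism from $\Mb_{g,n+1}\times\Mb_{0,1}(H,d)$. Then $\dim Y=\dim Z+r-2$, so it is enough to see that $Y\neq M_H$.

Every map in $Y$ has a node which cuts off a contracted subcurve of genus $g$ carrying all the markings. If $d\geq2$, this fails for a smooth contracted curve with $d$ lines attached. If $d=1$, it fails when the line carries a marking, or two contracted curves of positive genus. One of these is possible because $(g,n)\neq(1,0)$.
\end{proof}

\section{The result}

We first determine the equivariant automorphisms of $M$, and then its vector fields.

\begin{Prop}\label{prop:zero}
If $g=0$, every equivariant automorphism $\sigma$ lies in $S_n$.
\end{Prop}
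\begin{proof}
For general $x$, both $x$ and $\sigma x$ are immersions of $\PP^1$, birational onto their images, and their markings go to distinct smooth points. By Corollary \ref{cor:equiv} they have the same set of marked images.

They also have the same image curve. If $d=1$, then $n\geq2$ and the marked images span it. If $d\geq2$, its dual variety is the only nonlinear component of the set of nontransversal hyperplanes, and biduality applies. Hence $\sigma x\in S_n\cdot x$. As $M$ is irreducible, one permutation works for all $x$.
\end{proof}

In positive genus we need some information on the components of $M$. A \emph{general} point of $M$ will be a point of a suitable dense open subset, which therefore meets every irreducible component.

We call $x$ a \emph{dumbbell} if it has exactly two clusters and its noncontracted components are $d$ bridges. These bridges join the two clusters and have the same image. Let $x^*$ be the dumbbell obtained by exchanging the images of the two clusters. There is a canonical identification $z_H(x^*)=z_H(x)$.

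\begin{Lem}\label{lem:general}
Let $g\geq1$ and let $x$ be a general point of $M$.
\begin{enumerate}
\item Let $D$ be a component of degree $e\geq2$, either of genus $0$ with at most two special points or of genus $1$ with none. Then $D$ maps birationally onto its image, unless $e=2$ and $D$ has two special points with the same image.
\item The image of a tail contains only one point of $S(x)$, and is not the image of another component.
\item Suppose that the noncontracted components meeting a cluster $K$ are all bridges, with the same image $\ell$. Then their other ends have a common image $b$, and $\ell\cap S(x)=\{f(K),b\}$. No other component has image $\ell$, and no other cluster has image $f(K)$.
\item If $x$ is a dumbbell, each cluster is a smooth curve of positive genus or, only when $d=1$, a single marking. No automorphism of the pointed curve $C$ exchanges the two clusters.
\end{enumerate}
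\end{Lem}
\begin{proof}
The conditions involved are constructible. So we may assume that small deformations of $x$ change neither its topological type nor the validity of any of these conditions for a given component or cluster. It then suffices to obtain each property by a small deformation.

(1) Vary $f|_D$, fixing the images of the special points and the line bundle $f^*\cO(1)|_D$. These maps form an irreducible family in which birationality is an open condition, so we need only one birational member. In genus $0$, put the special points among $[1:0]$ and $[0:1]$ and use plane curves. We can take $[w_0^e:w_0^{e-1}w_1:w_1^e]$ unless two special points have the same image. In that case, for $e\geq3$, we take $[w_0^e+w_1^e:w_0^{e-1}w_1:w_0^{e-2}w_1^2]$. In genus $1$ we have $D=C$ and $n=0$. So $e=d\geq3$, the line bundle is very ample, and general sections give a birational map.

(2) Deform the tail to a general line or conic through the image of its special point.

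(3) Move $f(K)$ to a general nearby point $a$. Replace each bridge at $K$ by the line joining $a$ to the image of its other end, and keep the rest of the map fixed. The bridges must still have a common image, so their other ends have a common image $b$. The remaining statements hold because $a$ is general.

(4) A node both of whose branches are contracted can be smoothed, so there is none. Suppose that a cluster is a node or a smooth rational curve. Let $R$ be the tree formed by this cluster and the bridges, and let $b_1,\ldots,b_d$ be the other ends of the bridges. The bundle $f^*T_{\PP^r}(-\sum b_i)$ is globally generated on each component of $R$, so its $H^1$ vanishes. Thus $f|_R$ can be smoothed with the images of the $b_i$ fixed. This changes the type of $x$, a contradiction. Finally, two clusters of positive genus, taken with their attaching points, have moduli which vary independently. So they are not isomorphic.
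\end{proof}

\begin{Prop}\label{prop:recon}
Let $g\geq1$, and let $x$ and $x'$ be general points of $M$ with $S(x)=S(x')$. Suppose that an isomorphism $\gamma_H\colon z_H(x)\to z_H(x')$ is given for every $H$ in a Zariski dense set $\Omega$ of transversal hyperplanes. Then some $\gamma_H$ is induced by an isomorphism $x\to x'$, or else $x$ is a dumbbell and $x'\simeq x^*$.
\end{Prop}
\begin{proof}
Write $f\colon C\to\PP^r$ and $f'\colon C'\to\PP^r$ for the two maps. We will shrink $\Omega$ several times, by removing a proper closed set or by keeping a dense member of a finite partition. We may assume that no $H\in\Omega$ passes through a common point of two distinct image curves.

The cycles $f_*[C]$ and $f'_*[C']$ have the same intersection with every $H\in\Omega$, so they are equal. Let $\ell$ be the image of a tail of degree one of $C$. By Lemma \ref{lem:general}(2), exactly one component of $C'$ has image $\ell$, and it maps isomorphically onto $\ell$. It has only one special point, because $\ell$ contains only one point of $S(x')$. So it is a tail as well.

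By symmetry, $\gamma_H$ matches the points which replace the tails of degree one. It therefore lifts to an isomorphism of pointed curves $\gamma_H\colon C\to C'$ with
\begin{equation}\label{eq:values}
f'\circ\gamma_H=f\quad\text{on}\quad f^{-1}(H).
\end{equation}
Shrink $\Omega$ so that all the $\gamma_H$ induce the same bijections on components and on special points, hence on clusters. We denote these by $D\mapsto D'$ and $K\mapsto K'$. By \eqref{eq:values}, if $D$ is not contracted then $D$ and $D'$ have the same degree and the same image.

Let $D$ be a component of degree $e\geq1$ which is neither a tail nor a bridge. We claim that, after shrinking $\Omega$, there are only finitely many possibilities for $\gamma_H|_D$. This is clear if $D$ with its special points is stable. Otherwise Lemma \ref{lem:general}(1) applies to $D$ and $D'$, and there are two cases.

In the first case both map birationally onto their common image, and we use this to identify them. Then $\gamma_H$ fixes the $e$ points of $D$ over $H$. If $D$ is rational and $e\geq3$, it is the identity. Otherwise $D$ is a conic with two special points, or has genus one. The maps with the prescribed effect on the special points then form a family of dimension one. So the reduced divisors fixed pointwise by a nonidentity member form a family of dimension at most one. Hyperplanes cut on $D$ a linear system of dimension at least two. Hence $\gamma_H|_D$ is the identity for $H$ outside a proper closed set.

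In the second case $D$ and $D'$ are double covers of a line, and the covering involutions exchange the special points. On each of them choose a coordinate $w$ in which the special points are $0,\infty$ and the involution is $w\mapsto1/w$. Then $\gamma_H(w)=cw^{\pm1}$. The two points over $H$ have product $1$ on both curves, so $c^2=1$. The claim follows.

We may thus assume that $\gamma_H|_D$ does not depend on $H$. The equality \eqref{eq:values} then holds at infinitely many points of $D$, so $f'\circ\gamma_H=f$ on $D$.

Call a cluster $K$ \emph{matched} if $f'(K')=f(K)$. The point $f'(K')$ lies in $S(x)$, and on the image of each noncontracted component meeting $K$. So $K$ is matched if it meets a tail, by Lemma \ref{lem:general}(2), or if it meets two bridges with different images. It is also matched if it meets a component $D$ as above.

Suppose that all clusters are matched. Then $f'\circ\gamma_H=f$ on the contracted components. On a bridge or a tail of degree two, $f'\circ\gamma_H$ and $f$ are isomorphisms onto the same smooth rational curve. They agree at three points, namely the special points and the points over $H$, so they are equal. On the tails of degree one we may choose the lift $\gamma_H$ so that they are equal. Hence $\gamma_H$ is an isomorphism $x\to x'$.

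Suppose that a cluster $K$ is not matched. Then Lemma \ref{lem:general}(3) applies to it, and in the notation of that lemma $f'(K')=b$. Let $L$ be the cluster at the other end of a bridge at $K$. The corresponding bridge of $C'$ is embedded, so $f'(L')\neq b$, and therefore $f'(L')=f(K)$. Thus $L$ is not matched, and Lemma \ref{lem:general}(3) applies to $L$ too. It follows that $L$ is the only cluster over $b$, and that $K$ and $L$ meet the same bridges. As $C$ is connected, $x$ is a dumbbell and $x'\simeq x^*$.
\end{proof}

\begin{Cor}\label{cor:chart}
In every genus, each irreducible component $Y$ of $M$ contains a point $z\in Z$ such that only the weights $0$ and $1$ occur in $T_zY$.
\end{Cor}
\begin{proof}
Let $x\in Y$ be general, and put $s=|\Aut(x)|$. We first find $z\in Y\cap Z$ with $|\Aut(z)|\leq s$. If $g=0$, take a decorated curve with distinct values, which has no nontrivial automorphism.

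If $g\geq1$, the map $\Aut(x)\to\Aut(z_H(x))$ is surjective for some transversal $H$. Otherwise we could choose every $\gamma_H$ outside its image. Proposition \ref{prop:recon} with $x'=x$ would then show that $x$ is a dumbbell with $x\simeq x^*$, contradicting Lemma \ref{lem:general}(4). After translating $x$ by $G$, this $H$ is our fixed hyperplane. We take $z=z_H(x)$, which lies in $Y$ by Lemma \ref{lem:flow}.

Let $\mathcal Y\subset\cM$ be the reduced substack over $Y$. \'Etale locally near $z$ it has the form $[W/\Aut(z)]$, with $W$ reduced. The general points of $W$ have stabilizers of order $s$, so $\Aut(z)$ acts trivially on $W$. Hence $T_zY=T_z\mathcal Y\subset T_z\cM$, and Lemma \ref{lem:weights} applies.
\end{proof}

\begin{Prop}\label{prop:Z}
Let $g\geq1$, and let $\sigma$ be an equivariant automorphism. Then $\sigma$ agrees on $Z$ with an element of $S_n$.
\end{Prop}
\begin{proof}
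By Corollary \ref{cor:equiv}, $\sigma$ induces an automorphism of $\widetilde Z$. The stabilizer of $(H,o)$ acts on $\widetilde Z$ through the diagonal action of $\Aut(H)$ on $H^d$, so $\sigma$ commutes with this action. Let $\pi\colon\widetilde Z\to\Mb_{g,N}/S_d$ be the projection. For $y\in\Mb_{g,N}$, the morphism induced by $\pi\circ\sigma$ on $\{y\}\times H^d$ contracts the small diagonal, which is an orbit. So it pulls an ample bundle back to $\cO(a_1,\ldots,a_d)$ with $a_j\geq0$ and $\sum a_j=0$, and it is constant. The same holds for $\sigma^{-1}$. Hence $\sigma$ permutes the fibres of $\pi$.

By \cite{Ma} we have $\Aut(\Mb_{g,N})=S_N$. In particular $S_d$ acts faithfully on $\Mb_{g,N}$, and the general fibre of $\pi$ is $H^d$. We have $\Aut(H^d)=\Aut(H)^d\rtimes S_d$, in which the centralizer of the diagonal $\Aut(H)$ is $S_d$. Therefore $\sigma$ preserves the unordered tuple of values.

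Fix an ordered tuple $v\in H^d$ of distinct values. The points of $\widetilde Z$ with these values form a copy of $\Mb_{g,N}$, on which $\sigma$ acts as some $\tau\in S_N$. By continuity $\tau$ does not depend on $v$. Reordering $v$ shows that $\tau$ commutes with $S_d$. If $d\geq3$, this gives $\tau\in S_n$.

For $d\leq2$ we use the following observation. A component of degree one with at least two special points survives in the decorated curve, so its point over $H$ lies on a rational component.

Let $d=1$ and suppose that $\tau\notin S_n$. Then there is an index $i$ such that, for all $x\in U_H$, the point $q_1$ of $z_H(\sigma x)$ occupies the place of $p_i$ in $z_H(x)$. Let $x$ be a line with two clusters, one of which is a smooth curve of positive genus carrying $p_i$. For the other take a marking if $n\geq2$, and an elliptic curve if $n=1$, in which case $g\geq2$. The set $S(\sigma x)=S(x)$ has two points, so the line of $\sigma x$ has two special points. This contradicts the observation.

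Let $d=2$ and suppose that $\tau\notin S_n$. Composing $\sigma$ with an element of $S_n$, we may assume that $\tau$ only exchanges $q_1$ and $q_2$. Let $x$ consist of a smooth curve $K$ of positive genus contracted to a point $a$, two distinct lines $\ell_1,\ell_2$ attached to $K$, and one more cluster at a point $b\neq a$ of $\ell_1$. For this cluster take a marking if $n\geq1$, and an elliptic curve if $n=0$, in which case $g\geq2$.

In $z_H(x)$ the point with value in $\ell_2$ lies on $K$. So in $z_H(\sigma x)$ the point with value in $\ell_1$ lies on $K$. On the other hand, $\sigma x$ has image cycle $\ell_1+\ell_2$, since $\sigma$ preserves the values for every transversal hyperplane. Also $S(\sigma x)=\{a,b\}$. So its component over $\ell_1$ has a special point over $b$, and by connectedness another over $a$. This again contradicts the observation.
\end{proof}

\begin{Prop}\label{prop:central}
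In every genus, the equivariant automorphisms of $M$ are the elements of $S_n$.
\end{Prop}
\begin{proof}
By Propositions \ref{prop:zero} and \ref{prop:Z}, we may assume that $g\geq1$ and that $\sigma$ is the identity on $Z$. We must show that $\sigma$ is the identity. By Corollary \ref{cor:equiv} and equivariance, $S(\sigma x)=S(x)$ and $z_H(\sigma x)\simeq z_H(x)$ for every $H$ transversal to $x$. By Proposition \ref{prop:recon}, $\sigma$ is the identity on each irreducible component whose general point is not a dumbbell.

Let $Y$ be a component whose general point is a dumbbell. Suppose that its clusters have genera $h,h'$ and carry $m,m'$ special points. Then $Y$ is the image of the morphism
\[
\iota\colon\Mb_{h,m}\times\Mb_{h',m'}\times\Mb_{0,2}(\PP^r,1)\longrightarrow M
\]
which joins the two curves by $d$ copies of a two-pointed line. If a cluster is a marking, its factor is omitted. In particular $|S(x)|\leq2$ for all $x\in Y$. So a map $y$ with $|S(y)|\geq3$ lies on no such component, and $\sigma y=y$.

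Suppose that $\sigma$ is not the identity on $Y$. Then $\sigma x=x^*$ for general $x\in Y$, by Proposition \ref{prop:recon}. By continuity on the source of $\iota$, the same holds whenever the two points on the line have distinct images, even if the clusters are singular.

By Lemma \ref{lem:general}(4) we may assume that $h\geq1$ and $(h,m)\neq(1,1)$. This is automatic for $d\geq2$, and for $d=1$ it follows from $g+n\geq3$. Replace the first cluster of a general dumbbell in $Y$ by a smooth curve $K_0$ of genus $h-1$ with $m$ special points. If $(h,m)=(1,2)$, take instead for $K_0$ a node when $d=2$ and a marking when $d=1$. Attach a contracted elliptic curve at a third point of one bridge. The resulting map $y\in M$ has $|S(y)|=3$, so it is fixed by $\sigma$.

Let the third point tend to $K_0$. The limit $x_0$ is fixed by $\sigma$. It is a dumbbell in the image of $\iota$, whose first cluster is a singular curve and whose second cluster is not. Thus $\sigma x_0=x_0^*\neq x_0$, a contradiction.
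\end{proof}

We turn to vector fields. We say that $\xi$ has \emph{weight} $k$ if $(\lambda_t)_*\xi=t^k\xi$. The fields $X_u$ have weight $1$.

\begin{Prop}\label{prop:fields}
Every vector field $\xi$ on $M$ of weight $k\geq1$ equals $X_u$ for some $u\in A$.
\end{Prop}
\begin{proof}
We first show that, at a general point $z\in Z$, we have $\xi(z)=X_{u(z)}(z)$ for some $u(z)\in A$, and that $u(z)=0$ if $k\geq2$.

Let $g\geq1$. Since $2g-2+N\geq3$, a general curve $C_0\in\Mb_{g,N}$ has no nontrivial automorphism preserving the set of its markings. So the family of stable maps over $\{C_0\}\times H^d$ lies in the locus without automorphisms, where $M$ is the reduction of $\cM$. The field $\xi$ gives a first order deformation of this family. The spaces $T_o\ell_j$ form the tautological bundle $\cO(-1)$ of the $j$-th factor $H$. Hence $\kappa_j(\xi)$ is a section of the pullback of $\cO(-1)$ to $H^d$. It vanishes, because $r\geq2$. Our assertion now follows from Lemma \ref{lem:weights}.

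Let $g=0$. The same argument works once we lift $\xi$ to the smooth stack $\cM$ near $Z$. A nontrivial automorphism of a point $z\in Z$ permutes the $q_j$ nontrivially. It therefore acts nontrivially on the target of the surjection $\bigoplus\kappa_j$. It also acts nontrivially on the kernel, which contains $\bigoplus T_{v_j}H$. So its fixed space in $T_z\cM$ has codimension at least two. Hence $\cM\to M$ is an isomorphism in codimension one near $Z$, and $\xi$ lifts.

Next we show that $u$ is constant. Let $z$ be any point of $Z$. No nonzero translation fixes $z$, so the map $w\mapsto X_w(z)$ from $A$ to $T_zM$ is injective. Choose a basis $e_1,\ldots,e_r$ of $A$ and functions $\varphi_1,\ldots,\varphi_r\in\cO_{M,z}$ such that the matrix $(X_{e_i}\varphi_j)$ is invertible. At the general point of $Z$ we have $\xi\varphi_j=\sum_iu_iX_{e_i}\varphi_j$. So $u$ is a rational map which is regular at $z$. As $Z$ is projective and irreducible, $u$ is constant.

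Subtracting $X_u$, we may assume that $\xi\varphi$ vanishes on $Z$ for every local function $\varphi$. We must show that $\xi=0$.

Let $Y$ be an irreducible component of $M$, and let $z$ be as in Corollary \ref{cor:chart}. The identity component of $\Aut(M)$ preserves $Y$. So $\xi$ induces a continuous derivation of the reduced ring $R=\widehat{\cO}_{Y,z}$. Say that $\varphi\in R$ has degree $i$ if $\varphi\circ\lambda_t=t^i\varphi$. Then $\xi$ lowers degrees by $k$.

The maximal ideal of $R$ has homogeneous generators of degrees $0$ and $1$. So $R$ has no nonzero element of negative degree. Moreover $R=R_0\oplus J$, where $R_0$ is the subring of elements of degree $0$ and $J$ is the ideal generated by the generators of degree $1$. The ideal $J$ defines the fixed locus, which near $z$ is $Y\cap Z$. It is radical because $R/J\simeq R_0$. Therefore $\xi(R)\subset J$.

If $\varphi$ is one of the generators, then $\xi\varphi$ lies in $J$ and has degree at most $0$. So it is zero. Hence $\xi$ vanishes on $R$, and so on $Y$. Since $M$ is reduced, $\xi=0$.
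\end{proof}

\begin{Thm}\label{thm:main}
Let $r\geq2$ and $d\geq1$, and suppose that $(g,n,d)$ is not in the list \eqref{eq:list}. Then the natural homomorphism
\[
S_n\times\PGL(r+1)\longrightarrow\Aut\bigl(\Mb_{g,n}(\PP^r,d)\bigr)
\]
is an isomorphism.
\end{Thm}
\begin{proof}
Suppose that $(\tau,\rho)$ acts trivially. Every one-point subset of $\PP^r$ equals $S(x)$ for some $x\in G\cdot Z$, so $\rho=1$. A map whose markings have distinct images then shows that $\tau=1$. Hence the homomorphism is injective.

The Lie algebra of $\Aut(M)$ is a finite dimensional representation of $G$. Write it as $\operatorname{Lie}(G)\oplus V$, with $V$ a subrepresentation. By Proposition \ref{prop:fields}, $\lambda$ has no positive weight on $V$. The weights add up to zero, because $G$ has no nontrivial character. So $\lambda$ acts trivially on $V$, and so does the simple group $G$. Thus $V$ lies in the Lie algebra of the centralizer of $G$. This centralizer is finite by Proposition \ref{prop:central}. We conclude that $V=0$, and that $G$ is the identity component of $\Aut(M)$.

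Any automorphism $\sigma$ of $M$ therefore normalizes $G$. Choose coordinates in which $\lambda$ is diagonal. After composing $\sigma$ with an element of $G$, we may assume that it acts on $G$ either trivially or by inverse transposition. In the former case $\sigma\in S_n$, by Proposition \ref{prop:central}.

In the latter case $\sigma\lambda_t=\lambda_{1/t}\sigma$. Choose $x\in U_H$ such that the image of $\sigma x$ misses $o$. Then
\[
\sigma(z_H(x))=\lim_{t\to\infty}\lambda_t\sigma x\in M_H.
\]
As $\sigma$ permutes the connected components of the fixed locus, $\sigma(Z)=M_H$. Since $Z$ is irreducible, this contradicts Lemma \ref{lem:sink}.
\end{proof}

\section{Final remarks and further questions}

The same arguments answer Question (2).

\begin{Cor}\label{cor:torelli}
Suppose that $(g,n,r,d)$ and $(g',n',r',d')$ satisfy the hypotheses of Theorem \ref{thm:main}. If the two Kontsevich spaces are isomorphic, then the two quadruples are equal.
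\end{Cor}
\begin{proof}
Let $\phi\colon M\to M'$ be an isomorphism. By Theorem \ref{thm:main}, $r=r'$ and $n!=n'!$. As in the proof of that theorem, we may assume that $\phi$ is equivariant, or else that $\phi(Z)=M'_H$ and $\phi(M_H)=Z'$. In the second case Lemma \ref{lem:sink} gives
\[
\dim Z=\dim M'_H\geq\dim Z'=\dim M_H\geq\dim Z.
\]
Then $M_H$ is reducible and isomorphic to $Z'$, which is impossible.

So $\phi$ is equivariant and $\phi(Z)=Z'$. The first paragraph of the proof of Proposition \ref{prop:Z} is valid in every genus, and shows that $\phi$ takes the fibres of $\pi$ to those of $\pi'$. Comparing their dimensions gives $d=d'$. Now $\dim Z=\dim Z'$ gives $3g+n=3g'+n'$. Together with $n!=n'!$, this implies $n=n'$ and $g=g'$.
\end{proof}

Some exceptions to Theorem \ref{thm:main} are necessary. Projective duality acts on the Grassmannian $\Mb_{0,0}(\PP^3,1)$, on the flag variety $\Mb_{0,1}(\PP^2,1)$, and on the space of complete conics $\Mb_{0,0}(\PP^2,2)$. For $r=1$ the statement fails for $\Mb_{0,2}(\PP^1,1)=\PP^1\times\PP^1$. We make no claim about the last four triples in \eqref{eq:list}.

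For $g=0$ and $d=1$ our theorem disagrees with the first assertion of \cite[Theorem 4]{Ma2}, in the arXiv version, where the identity component has additional factors $\PGL(2)$. As a check, $\Mb_{0,2}(\PP^r,1)$ is the blowup of $\PP^r\times\PP^r$ along the diagonal. For $r\geq2$ the identity component of its automorphism group is $\PGL(r+1)$ by \cite[Theorem 2]{Ma2}, in agreement with Theorem \ref{thm:main}.

We used $r\geq2$ to move tails and bridges into general position, and to find negative bundles on $H^d$. We used the reduced structure to recognize automorphisms and vector fields at general points. This leaves two problems.
\begin{enumerate}
\item What is the automorphism group of $\Mb_{g,n}(\PP^1,d)$ in positive genus?
\item Does the nonreduced space, or the stack, have automorphisms which act trivially on its reduction?
\end{enumerate}

\end{document}
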